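# Exponentially accurate atomtronic Aharonov-Bohm switch for hard-core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-site ring threaded by a synthetic flux can steer cold atoms from a source into one of two drains. Perfect steering is known for single atoms at selected energies, while strongly interacting bosons far from equilibrium have shown only a numerically observed bias. We show that tapering the hopping along the leads turns the same ring into a non-reciprocal switch with error $e^{-2J/I}$, where $J$ is the ring hopping and $I$ the current of a filled lead. The error is the same across the whole band, and no choice of leads does better. We prove that this exponent survives for hard-core bosons at any filling, over exponentially long times. A finite version with Markovian baths is also exponentially accurate. For a flux that grows linearly in time, we construct a DC/AC converter that reaches unit efficiency at any driving frequency in the limit of weak current.

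---

Atomtronic circuits guide ultracold atoms through networks of light-shaped potentials [1]. A basic element of such a network is a switch that sends a current to a chosen output. Lau *et al.* [2] proposed to build it from a ring with one source and two drains, controlled by an Aharonov-Bohm flux. Their Landauer model, with prescribed scattering amplitudes, switches non-interacting atoms perfectly. For hard-core bosons on a three-site ring, they found numerically that the flux biases the current. They also converted a constant current into an oscillating one with efficiency $C\approx0.88$.

Perfect routing is well understood for one particle. A triangle attached to uniform chains is an ideal circulator at one momentum [3,4], and suitable closed graphs transfer or circulate an excitation with unit fidelity [5,6]. Microwave circulators are broadened with matching networks, subject to the Bode-Fano limit [7–9]. Chains with shaped hoppings also serve as filters for fermions [10].

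Interactions are the main obstacle. They suppress Aharonov-Bohm interference of bosons [11,12], and hard-core bosons on a three-arm junction form a Kondo problem rather than a free Fermi gas [13]. Interacting circulators have been found as low-energy fixed points [14,15]. Extending engineered spin junctions to several excitations was recently identified as a separate many-body problem [16].

Here we show that the ring of Ref. [2] switches hard-core bosons with exponentially small error, far from equilibrium and at finite current. Only the leads have to be changed. The idea of matching the leads and the sum rule that limits it come from network theory [7–9]. The new step is that a matched ring also suppresses the effect of the hard-core interaction, which we prove without expanding in the density.

We first define the model and solve it for one atom. We then treat hard-core bosons with extensive and finite leads, and finally a time-dependent flux. All derivations are given in the Supplemental Material (SM).

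*Model.—* We set $\hbar=1$ and use

$$
H=-J\sum_{j=1}^{3}\big(z\,a_{j+1}^\dagger a_j+\text{H.c.}\big)-\sum_{\alpha=s,b,c}\sum_{j\ge1}J_{\alpha,j}\big(\alpha_j^\dagger\alpha_{j-1}+\text{H.c.}\big), \tag{1}
$$

with $z=e^{2\pi i\Omega/3}$ and $a_4=a_1$. The source, drain 1 and drain 2 start at the ring sites $s_0=a_1$, $b_0=a_2$ and $c_0=a_3$. We call a lead together with its ring site an arm. The flux $\Omega$ is defined modulo 1.

The atoms are either non-interacting or hard-core on every site, including the ring. Finite leads end in Markovian baths as in Ref. [2], with a gain operator on the last source site and a loss operator on the last site of each drain.

*Single-atom dynamics.—* Let $G_1$ and $G_2$ be the transmissions into the two drains. For uniform leads with hopping $J$ and $\Omega=\frac14$, an atom with momentum $k$ has $G_2/G_1=(1-\sin k)/(1+\sin k)$. The switch is perfect at the band center and fails at the band edges.

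We instead give all three leads the hoppings

$$
J_{\alpha,j}=\sqrt{\frac{J^2+w^2j^2}{4j^2-1}},\qquad j=1,2,\dots \tag{2}
$$

They decrease to $w/2$, so the band is $|E|<w$. For $\Omega=\frac14$ and every energy in the band we find (SM A)

$$
\frac{G_2}{G_1}=\epsilon\equiv e^{-2\pi J/w},\qquad G_1\ge\frac{(1-\epsilon)^2}{(1+\epsilon^{3/2})^2}. \tag{3}
$$

For $\Omega=-\frac14$ the drains are exchanged. By threefold symmetry, the device is a circulator.

Equation (3) is exactly optimal. Take any three leads, not necessarily identical, and any flux $\Omega$. Suppose that on an energy window of width $2w$ we have $0\le G_2/G_1\le\eta$ at $\Omega$ and $0\le G_1/G_2\le\eta$ at $-\Omega$. Then (SM B)

$$
\eta\ge e^{-2\pi J/w}. \tag{4}
$$

*Dynamics far from the ground state.—* We now take hard-core bosons and $\Omega=\frac14$. Removing the two ring bonds that touch $a_3$ leaves a single chain from the source to drain 1. This *reference chain* maps exactly to free fermions. The removed term is

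$$
V=-J\big(a_3^\dagger D+D^\dagger a_3\big),\qquad D=\bar z\,a_1+z\,a_2 . \tag{5}
$$

The operator $V$ carries a Jordan-Wigner string. However, $a_1$ and $a_2$ are neighbors on the chain, so $D^\dagger D$ does not. It is proportional to the occupation of one fermionic mode, which the taper keeps almost empty at all incoming energies. This controls the error of the full many-body wavefunction.

Prepare $N$ atoms in an arbitrary state built from the scattering states of the reference chain that come in from the source. The incoming band may be completely filled, in which case it carries the current $I=w/\pi$. The probability $P(t)$ of finding even one atom in the arm of drain 2 obeys (SM C)

$$
P(t)\le\frac{2\epsilon}{1-\epsilon}\,Jt\,\min(N,It),\qquad \epsilon=e^{-2J/I}. \tag{6}
$$

The same expression bounds the squared distance between the true state and that of the reference chain, which reflects at most a fraction $4\epsilon$ of the atoms. The exponent is the optimal one of Eq. (4). For $I=J/20$ and the time $t=10^5/I$ in which $10^5$ atoms arrive, Eq. (6) gives $P<2\times10^{-6}$.

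Infinite leads and prepared scattering states are not essential. Give an arm of $p$ sites the hoppings

$$
J_{\alpha,j}=\frac{J\sin\theta_p}{\sqrt{\sin[(2j-1)\theta_p]\,\sin[(2j+1)\theta_p]}},\qquad \theta_p=\frac{\pi}{2p}, \tag{7}
$$

for $j=1,\dots,p-1$, and a bath of rate $2J$. For $p=2$ this is the six-site geometry of Ref. [2]. We take $p=n\ge2$ for the drains and $p=3n$ for the source, and start with an empty device. The probability that any atom is in the arm of drain 2 at time $t$, or has left through it, obeys

$$
P(t)\le2q\,(Jt)^2,\qquad q=\left[\frac{\sin(\pi/6n)}{\sin(\pi/2n)}\right]^{2n}<e^{-2n}. \tag{8}
$$

All counting probabilities agree with those of the reference chain to within $\sqrt{2q}\,Jt$. That chain takes in atoms at a mean rate of at least $(1-2\sqrt q)J/3n$. For $n=15$ the device has 75 sites and takes in about 1000 atoms by $Jt=4.5\times10^4$, with $P<3\times10^{-5}$.

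For the strict steady state we prove a weaker bound. With the same $n$-site drains and a weakly coupled source lead of $n+1$ sites carrying a current $I\to0$, the current $I_2$ into the wrong drain satisfies (SM D)

$$
I_2/I=O\big[(I/J)^{\,n-3/2}\big]. \tag{9}
$$

The steady-state error can thus be made to vanish faster than any prescribed power of the current.

*Time-dependent flux.—* Let $\Omega(t)=t/T$, $\omega=2\pi/T$ and $\nu=\omega/3$. As in Ref. [2], each drain lead is one site, coupled to the ring by $K$ and emptied at rate $\gamma$. We use a source lead of four sites with hoppings $K,\ \omega/\sqrt2,\ \omega/\sqrt2,\ \kappa$, counted from the ring, and pump its last site at rate $\kappa^2/J$. Its first three sites have eigenfrequencies $0,\pm\omega$, which prevents the ring from generating higher harmonics. We choose

$$
J^2=\frac{(4\nu^2-K^2)^2+\nu^2\gamma^2}{\nu^2+\gamma^2/4}. \tag{10}
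$$

For any $T,K,\gamma>0$, the source current at late times is then a constant $I\propto\kappa^2$. The currents delivered to the two baths are (SM E)

$$
I_{1,2}(t)=\frac I2\big[1\mp\cos(\omega t-\chi)\big], \tag{11}
$$

with a fixed phase $\chi$. For hard-core bosons the corrections to all three currents are $O(\kappa^2I)$. For non-interacting bosons fed by a condensate, Eq. (11) is exact at any current.

The delivered current has a peak-to-peak amplitude equal to the source current, which is the maximum for a non-negative sinusoid of mean $I/2$. Reference [2] instead measures the current on the bond between ring and drain. This includes atoms that flow back, and its amplitude is larger by $\sqrt{1+\omega^2/\gamma^2}$. At the parameters $T=2.8$ and $K=\gamma=1$ used there, Eq. (10) gives $J\approx1.61$. The efficiency as defined in Ref. [2] is then $C\approx2.46$, compared with $0.88$. For a sinusoidal signal, the latter value corresponds to a delivered efficiency of about $0.36$, compared with $1$ here.

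*Discussion.—* *With tapered leads, a three-site Aharonov-Bohm ring routes a fully filled band of hard-core bosons with the same error exponent as the best possible single-atom switch on that ring.* The result needs neither low temperature nor linear response. It does not conflict with Refs. [11,13], which concern the low-energy regime with all leads filled. Here the unused drain stays empty.

*A linearly growing flux converts a constant current into two fully modulated sinusoidal currents, without any adiabatic condition.* For hard-core bosons this holds in the limit of weak current.

Our results have three further limits. They do not cover finite interaction strengths. The exponential bounds hold for exponentially long times, while for $t\to\infty$ we have only Eq. (9). We also assume exact couplings and flux, and deviations set an error floor that follows for single atoms from Eq. (S2).

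The switch needs only nearest-neighbor hopping and a single flux. Holographic Y-junction potentials with independently adjustable central and lead spacings have recently been generated [17], and are a natural starting point for the taper.

---

# Supplemental Material

## A. Landauer formalism with tapered leads

Let $g_\alpha(E)$ be the retarded Green function of the isolated arm $\alpha$ at its ring site. A bath of rate $\gamma$ enters as an on-site energy $-i\gamma/2$. Define

$$
\zeta_\alpha=\frac1{Jg_\alpha},\qquad r_\alpha=\frac{\zeta_\alpha-i}{\zeta_\alpha+i},\qquad \operatorname{Im}\zeta_\alpha=\frac{1-|r_\alpha|^2}{|1-r_\alpha|^2}.
$$

Eliminating the leads, a state with unit incoming flux in arm $\alpha$ has the ring amplitudes, up to a phase,

$$
\psi=\sqrt{\frac{2\operatorname{Im}\zeta_\alpha}{J}}\;M^{-1}e_\alpha,\qquad 
M=\begin{pmatrix}\zeta_s&\bar z&z\\ z&\zeta_b&\bar z\\ \bar z&z&\zeta_c\end{pmatrix}. \tag{S1}
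$$

The outgoing flux in arm $\beta\ne\alpha$ is $2J\operatorname{Im}\zeta_\beta\,|\psi_\beta|^2$. With $\Phi=2\pi\Omega$, Cramer's rule gives

$$
G_1=\frac{4\operatorname{Im}\zeta_s\operatorname{Im}\zeta_b\,|\zeta_c-e^{-i\Phi}|^2}{|\det M|^2},\qquad
G_2=\frac{4\operatorname{Im}\zeta_s\operatorname{Im}\zeta_c\,|\zeta_b-e^{i\Phi}|^2}{|\det M|^2}. \tag{S2}
$$

For identical arms and $\Phi=\pi/2$, we have $\det M=\zeta^3-3\zeta=-4i(1+r^3)/(1-r)^3$. Hence

$$
G_1=\frac{(1-|r|^2)^2}{|1+r^3|^2},\qquad G_2=|r|^2G_1. \tag{S3}
$$

We now use the classical continued fraction [18], written at imaginary argument and valid for small $|x|$:

$$
\tan(\mu\operatorname{artanh}x)=\cfrac{\mu x}{1-\cfrac{(1+\mu^2)x^2}{3-\cfrac{(4+\mu^2)x^2}{5-\cdots}}}.
$$

Set $\mu=J/w$ and $x=w/E$. The right side becomes $J/(E-J_1^2/(E-J_2^2/\cdots))=Jg(E)$, with the hoppings $J_j$ of Eq. (2). By analytic continuation, throughout the upper half-plane,

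$$
r(E)=\frac{1-iJg}{1+iJg}=\left(\frac{E-w}{E+w}\right)^{iJ/w}.
$$

For $|E|<w$ on the real axis the bracket has argument $\pi$, so $|r|^2=\epsilon$. Equation (S3) then gives Eq. (3). The taper is the infinite-order limit of the Chebyshev ladder of filter theory [19].

## B. Optimality of the switch

By Eq. (S2),

$$
\left.\frac{G_2}{G_1}\right|_{\Phi}\left.\frac{G_1}{G_2}\right|_{-\Phi}=|\varrho_b\varrho_c|^2,\qquad \varrho_\alpha=\frac{\zeta_\alpha-e^{i\Phi}}{\zeta_\alpha-e^{-i\Phi}}.
$$

Thus $|\varrho_b\varrho_c|\le\eta$ on the window. If $\sin\Phi\le0$, then $|\varrho_\alpha|\ge1$ and Eq. (4) is immediate.

For $\sin\Phi>0$ we follow Bode's argument [7]. Each $\zeta_\alpha$ maps the upper half-plane into itself, so $\varrho_\alpha$ is analytic there and bounded by 1. The Poisson inequality gives

$$
\frac1\pi\int\frac{Y}{E^2+Y^2}\ln\frac1{|\varrho_\alpha(E)|}\,dE\le\ln\frac1{|\varrho_\alpha(iY)|}.
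$$

Since $g_\alpha\sim1/E$ at large $E$, the right side is $2J\sin\Phi/Y+o(1/Y)$. Multiplying by $Y$ and letting $Y\to\infty$ yields $\int\ln(1/|\varrho_\alpha|)\,dE\le2\pi J$. The integrands are non-negative, so summing over both drains gives $2w\ln(1/\eta)\le4\pi J$. This is Eq. (4).

## C. Non-equilibrium dynamics of hard-core bosons

**Reduction to free fermions.** Let $\Psi$ and $\Psi_0$ evolve from the same state under $H$ and $H-V$, with the arm of drain 2 initially empty. In $\Psi_0$ this arm stays empty, so $\|V\Psi_0\|^2=J^2\langle D^\dagger D\rangle_0$.

Let $f_j$ be the Jordan-Wigner fermions of the reference chain. On the adjacent sites $a_1,a_2$ we have $a_j^\dagger a_l=f_j^\dagger f_l$. Therefore $D^\dagger D=d^\dagger d$ with $d=\bar zf_1+zf_2$. Duhamel's formula gives

$$
\sqrt{P(t)}\le\|\Psi(t)-\Psi_0(t)\|\le J\int_0^t\sqrt{\langle d^\dagger d\rangle_0}\;dt'. \tag{S4}
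$$

The first inequality holds because the projector whose expectation is $P$ annihilates $\Psi_0$.

Equation (S4) also holds with baths. Split the evolution into steps $\delta$ that alternate $e^{-iV\delta}$ with the channel generated by all other terms. Represent this channel by an isometry into a fresh ancilla that records the jumps. Removing the factors $e^{-iV\delta}$ one at a time, starting with the earliest, changes the purified state by at most $\delta\|V\Psi_0\|$ each time. The limit $\delta\to0$ gives Eq. (S4). Any outcome probability, including those of the jump record, differs by at most $\|\Psi-\Psi_0\|$.

**Scattering states of the reference chain.** These follow from Eq. (S1), with $M$ replaced by its upper left $2\times2$ block. Let $D_s$ and $D_b$ be the values of $\bar z\psi_1+z\psi_2$ for incidence from the source and from drain 1. Using $z^3=i$,

$$
D_s=\sqrt{\frac{2\operatorname{Im}\zeta_s}{J}}\,\frac{\bar z(\zeta_b-i)}{\zeta_s\zeta_b-1},\qquad
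D_b=\sqrt{\frac{2\operatorname{Im}\zeta_b}{J}}\,\frac{z(\zeta_s+i)}{\zeta_s\zeta_b-1}. \tag{S5}
$$

In terms of $r_\alpha$, these amplitudes and the transmission $G_0$ of the chain are

$$
|D_s|^2=\frac2J\frac{|r_b|^2(1-|r_s|^2)}{|1+r_sr_b|^2},\quad
|D_b|^2=\frac2J\frac{1-|r_b|^2}{|1+r_sr_b|^2},\quad
G_0=\frac{(1-|r_s|^2)(1-|r_b|^2)}{|1+r_sr_b|^2}. \tag{S6}
$$

**Extensive leads.** With $|r_s|^2=|r_b|^2=\epsilon$, Eq. (S6) gives

$$
|D_s|^2\le\Lambda\equiv\frac{2\epsilon}{J(1-\epsilon)},\qquad 1-G_0\le4\epsilon .
$$

The fermionic one-body density matrix has occupations at most 1 that sum to $N$. Its orbitals lie in the span of the incoming states. Bounding all occupations by 1 gives

$$
\langle d^\dagger d\rangle_0\le\int_{-w}^{w}\frac{dE}{2\pi}|D_s|^2\le I\Lambda .
$$

A normalized orbital with energy amplitude $\varphi(E)$ has the $d$-amplitude $(2\pi)^{-1/2}\int\varphi D_se^{-iEt}dE$. By Plancherel's theorem, the time integral of its squared modulus is at most $\Lambda$. Together these bounds give

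$$
\int_0^t\langle d^\dagger d\rangle_0\,dt'\le\Lambda\min(N,It).
$$

The Cauchy-Schwarz inequality in Eq. (S4) now yields Eq. (6).

**Finite leads.** We use the Butterworth ladder [19]. A $p$-site chain with the hoppings (7) and on-site energy $-iJ$ at both ends has transmission $[1+(E/E_p)^{2p}]^{-1}$, where $E_p=2J\sin\theta_p$. Its reflection amplitude is $1-2iJ/(g^{-1}+iJ)=r$. With $m=3n$,

$$
1-|r_s|^2=\frac1{1+(E/E_m)^{2m}},\qquad \frac{|r_b|^2}{1-|r_b|^2}=\Big(\frac E{E_n}\Big)^{2n}.
$$

Setting $x=E/E_m$, Eq. (S6) gives

$$
\frac{|D_s|^2}{|D_b|^2}=q\,\frac{x^{2n}}{1+x^{2m}}\le q,\qquad q=\Big(\frac{E_m}{E_n}\Big)^{2n}. \tag{S7}
$$

Here $E_m/E_n=1/(3-4\sin^2\theta_m)<1/e$ for $n\ge2$.

The baths act on the two end sites $e,e'$ of the reference chain, which never lie inside the string of a fermion bilinear. The matrix $Y_{jl}=\langle f_l^\dagger f_j\rangle_0$ therefore obeys

$$
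\dot Y=-i(hY-Yh^\dagger)+2J|e\rangle\langle e|,
$$

where $h$ includes $-iJ$ at both ends. From the empty state,

$$
Y(t)=2J\int_0^te^{-ih\tau}|e\rangle\langle e|e^{ih^\dagger\tau}d\tau ,
$$

which increases with $t$. Plancherel's theorem gives $\langle d^\dagger d\rangle_0\le\int|D_s|^2dE/2\pi$.

If both baths pumped, the stationary solution would be $Y=1$. Hence $\int(|D_s|^2+|D_b|^2)\,dE/2\pi=2$. With Eq. (S7) we obtain $\langle d^\dagger d\rangle_0\le2q$, and Eq. (S4) gives Eq. (8).

The intake rate $2J(1-Y_{ee})$ decreases to its stationary value $\int G_0\,dE/2\pi$. Equation (S6) implies

$$
G_0\ge(1-|r_s|^2)(1-2|r_b|)\ge\frac{1-2\sqrt q\,|x|^n}{1+x^{2m}} .
$$

Further,

$$
\int\frac{dE}{2\pi}\frac{|x|^k}{1+x^{2m}}=\frac Jm\,\frac{\sin\theta_m}{\sin[(k+1)\theta_m]},
$$

which equals $J/m$ for $k=0$ and is smaller for $k=n$. The rate is thus at least $(1-2\sqrt q)J/m$.

## D. Steady-state current

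**Absence of dark states.** Consider the ring, its lossy drains, and any finite unpumped source lead. Between jumps, the norm of a state with at least one atom strictly decreases over every time interval, also for a linearly growing flux.

To see this, suppose the norm is constant. Then the last site of each drain is empty throughout the interval. If a site with annihilation operator $x$ stays empty, then

$$
0=[x,H]\Psi=(1-2x^\dagger x)\sum_yh_{xy}\,y\,\Psi ,
$$

where the sum runs over its neighbors. The prefactor is invertible. So if all neighbors but one are empty, the last one is empty too. This propagates from the drain ends to $a_2$ and $a_3$, then to $a_1$, and then along the source. The state must be the vacuum.

**Setup.** Set $J=1$ and $\Omega=\frac14$. The drains are given by Eq. (7) with $p=n$. The source lead has $n+1$ sites with mutual hopping $\kappa^2$. Its first site $\sigma$ couples to $a_1$ with strength $\kappa$, and its last site $e$ is pumped at rate $\kappa^2$. Constants $c$ below do not depend on $\kappa$.

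**Reference chain.** Up to a phase, $D_s=\kappa^2\mathcal G_{\sigma e}D_f$. Here $\mathcal G$ is the Green function of the chain, and $D_f=(\zeta_b-i)/(E\zeta_b-1)$ is the response in Eq. (S5) to a unit drive on $a_1$. This response is bounded and vanishes to order $n$ at $E=0$, so $|D_f|\le c|E|^n$.

The self-energy on $\sigma$ is $\kappa^2\Sigma(E)$, with $\Sigma$ bounded and $\operatorname{Im}\Sigma\le0$. With $x=E/\kappa^2$, the quantity $\kappa^2\mathcal G_{\sigma e}$ is, up to a sign, the reciprocal of a tridiagonal determinant that is monic of degree $n+1$ in $x$. This determinant has no real zero for any such $\Sigma$, because a null vector would vanish on the damped site $e$ and hence everywhere. By compactness, $|\kappa^2\mathcal G_{\sigma e}|\le c(1+|x|)^{-n-1}$. In the steady state $\rho_0$ of the reference chain,

$$
\langle d^\dagger d\rangle_0\le c\int\frac{|E|^{2n}\,dE}{(1+|E|/\kappa^2)^{2n+2}}=O(\kappa^{4n+2}).
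$$

**Full device.** Write the Lindblad generator as $\mathcal L=\mathcal L_f+\kappa\mathcal L_1+\kappa^2\mathcal L_2$, where $\mathcal L_f$ describes the ring and drains. As there are no dark states, the kernel of $\mathcal L_f$ consists of their vacuum times any source operator. The compression of $\mathcal L_1$ to this kernel vanishes.

The Schur complement of $\mathcal L$ on the kernel is therefore $\kappa^2[\mathcal L_{\rm eff}+O(\kappa)]$. Here $\mathcal L_{\rm eff}$ describes the source lead with the additional self-energy $(M^{-1})_{11}=-i$ on $\sigma$, evaluated at $\zeta_s=0$ and $\zeta_b=\zeta_c=i$. This is a uniform XX chain with gain at one end and loss at the other. Its steady state is unique [20] and carries a nonzero current. Hence $\mathcal L^{-1}=O(\kappa^{-2})$ on traceless operators, and $I$ is of order $\kappa^2$.

The true steady state satisfies $\mathcal L(\rho_{\rm ss}-\rho_0)=i[V,\rho_0]$, and $\|[V,\rho_0]\|_1\le2\langle d^\dagger d\rangle_0^{1/2}$. Thus $\|\rho_{\rm ss}-\rho_0\|_1=O(\kappa^{2n-1})$. Drain 2 is empty in $\rho_0$, so $I_2=O(\kappa^{2n-1})$. This is Eq. (9).

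## E. Linearly growing flux

**Exact linear solution.** Let $z=e^{i\nu t}$ and $J_s=\omega/\sqrt2$. Replace the pumped site by a constant amplitude $\sigma$. The amplitudes obey

$$
\begin{aligned}
i\dot a_1&=-J(za_3+\bar za_2)-Ks_1, & i\dot s_1&=-Ka_1-J_ss_2,\\
i\dot a_2&=-J(za_1+\bar za_3)-Kb, & i\dot s_2&=-J_s(s_1+s_3),\\
i\dot a_3&=-J(za_2+\bar za_1)-Kc, & i\dot s_3&=-J_ss_2-\kappa\sigma,\\
i\dot b&=-Ka_2-\tfrac{i\gamma}2b, & i\dot c&=-Ka_3-\tfrac{i\gamma}2c .
\end{aligned} \tag{S8}
$$

Define $\ell_k=k\nu+i\gamma/2$, $F_k=k\nu-K^2/\ell_k$ and $\Delta=F_1F_2-J^2$. Both $F_k$ lie in the upper half-plane, so $\Delta\ne0$. Let $u=F_2/(\ell_1\Delta)$, $v=J/(\ell_2\Delta)$ and $A=\kappa\sigma/K$. Substitution shows that $a_1=A$ and

$$
\begin{aligned}
a_2&=JA\Big(\frac{F_2^*}{\Delta^*}z+\frac J\Delta\bar z^2\Big), & b&=KJA\,(u^*z-v\bar z^2),\\
a_3&=JA\Big(-\frac{F_2}{\Delta}\bar z+\frac J{\Delta^*}z^2\Big), & c&=KJA\,(u\bar z+v^*z^2)
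\end{aligned}
$$

solve the equations for $a_2,a_3,b,c$.

The equation for $a_1$ then fixes $s_1$, which contains only the frequencies $0,\pm\omega$. The three source equations reduce to $s_3-s_1=\text{const}$ and $\ddot s_1+\omega^2s_1=-J_s^2(s_3-s_1)$, which such an $s_1$ satisfies. Since there are no dark states, every solution converges to this one.

The delivered currents are

$$
I_{1,2}=\gamma K^2J^2|A|^2\big[|u|^2+|v|^2\mp2\operatorname{Re}(uv\,e^{-i\omega t})\big].
$$

The condition $|u|=|v|$ reads $J|\ell_1|=|2\nu\ell_2-K^2|$, which is Eq. (10). This gives Eq. (11) with $\chi=\arg(uv)$.

The sums $|a_2|^2+|a_3|^2$ and $|b|^2+|c|^2$ are constant, so the source current is constant by continuity. The current on the bond into drain 1 is $I_1+\dot I_1/\gamma$, which gives the factor $\sqrt{1+\omega^2/\gamma^2}$.

**Hard-core bosons.** Now $\sigma$ is the annihilation operator of the pumped site. Denote the other eight sites by $x_j$. Let $\rho_{pp'}$ be the block of the density matrix with $p$ and $p'$ atoms on these sites. Let $R_k$ be the largest late-time trace norm among blocks with $p+p'\ge k$.

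By SM D and periodicity, the evolution between jumps damps every block with $p+p'\ge1$ exponentially. The pump acts only on $\sigma$ and does not increase the trace norm. Loss jumps feed a block from $\rho_{p+1,p'+1}$, and the coupling $\kappa$ changes $p+p'$ by one. Hence

$$
R_k\le c\,(R_{k+2}+\kappa R_{k-1}),\qquad k\ge1 .
$$

As $R_k=0$ for $k>16$, iteration gives $R_k=O(\kappa^k)$. A normal-ordered product of $k$ operators $x_j,x_j^\dagger$, times any operator on $\sigma$, therefore has expectation $O(\kappa^k)$.

Write Eq. (S8) as $i\dot x=h(t)x-\kappa\sigma e$, where $e$ is the unit vector on $s_3$. Define $n_\sigma=\langle\sigma^\dagger\sigma\rangle$, $y_j=\langle\sigma^\dagger x_j\rangle$ and $Y_{jl}=\langle x_l^\dagger x_j\rangle$. The hard-core constraint only inserts factors $1-2x_j^\dagger x_j$ into the hopping terms. The estimate above then gives

$$
\begin{aligned}
\dot n_\sigma&=O(\kappa^2),\\
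i\dot y&=hy-\kappa n_\sigma e+O(\kappa^3),\\
i\dot Y&=hY-Yh^\dagger-\kappa(ey^\dagger-ye^\dagger)+O(\kappa^4).
\end{aligned}
$$

Let $\xi(t)$ be the linear solution for $\kappa\sigma=1$. The differences $y-\kappa n_\sigma\xi$ and $Y-\kappa^2n_\sigma\xi\xi^\dagger$ obey exponentially damped equations with forcing $O(\kappa^3)$ and $O(\kappa^4)$. At late times,

$$
Y=\kappa^2n_\sigma\,\xi\xi^\dagger+O(\kappa^4).
$$

Finally, $\dot n_\sigma=\kappa^2[(1-n_\sigma)/J-\Gamma(t)n_\sigma]+O(\kappa^4)$. By continuity, $\Gamma(t)$ is periodic with mean $\bar\Gamma=\gamma(|\xi_b|^2+|\xi_c|^2)$. Averaging gives $n_\sigma=(1+J\bar\Gamma)^{-1}+O(\kappa^2)$.

The source, bond and delivered currents are all linear in $Y$. They therefore equal those of the linear solution up to relative corrections $O(\kappa^2)$.
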